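\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of Harris' conjecture on fractional coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Settling a conjecture of Harris, Martinsson proved that triangle-free $d$-degenerate graphs have fractional chromatic number at most $(4+o(1))\frac{d}{\ln d}$. Earlier proofs study a random weight process, either by comparing it with a second process or by truncating it and tracking entropy.

We give a short proof that needs neither device. Each weight is a product of factors with conditional mean one. In a triangle-free graph the two ends of an edge share no factor, so their weights are uncorrelated, and the theorem then follows from $1+x\leq e^x$. The proof gives the bound $4d/(\ln d-\ln\ln d)$ for every $d\geq 3$, as well as Martinsson's generalization to vertex-dependent probabilities.
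\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $G$, the \emph{fractional chromatic number} $\chi_f(G)$ is the least $k\geq 1$ for which some random independent set $I$ satisfies $\P(v\in I)\geq 1/k$ at every vertex $v$. Given an ordering of the vertices, we write $N_L(v)$ for the set of neighbors of $v$ that come before $v$. The graph is \emph{$d$-degenerate} if some ordering has $|N_L(v)|\leq d$ for all $v$. Coloring greedily along such an ordering shows that
$$\chi_f(G)\leq\chi(G)\leq d+1.$$

In terms of the maximum degree $\Delta$, forbidding triangles improves the greedy bound by a logarithmic factor. Johansson \cite{Johansson} obtained $\chi(G)=O(\Delta/\ln\Delta)$, and Molloy \cite{Molloy} brought the leading constant down to $1+o(1)$. Degeneracy behaves differently, since a triangle-free $d$-degenerate graph may need all $d+1$ colors \cite{AKS,KN}. Harris predicted that the logarithmic gain returns for fractional colorings.

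\begin{conjecture}[{Harris \cite[Conjecture~6.2]{Harris}}]
The fractional chromatic number of triangle-free $d$-degenerate graphs is $O(d/\ln d)$.
\end{conjecture}

Martinsson \cite{Martinsson} proved this with leading constant $4+o(1)$, and the result was published in a joint paper with Steiner \cite{MS}. Among its consequences is the conjecture of Esperet, Kang and Thomass\'e \cite{EKT} on dense induced bipartite subgraphs of triangle-free graphs. The purpose of this note is to give a simpler proof of Martinsson's theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
For $d\geq 3$, every triangle-free $d$-degenerate graph $G$ satisfies
$$\chi_f(G)\leq\frac{4d}{\ln d-\ln\ln d}=(4+o(1))\frac{d}{\ln d}.$$
\end{theorem}

The proofs we know of all build on the process introduced in \cite{Martinsson}. It visits the vertices in order and selects each with a probability that depends on its current weight. The later neighbors of a selected vertex lose their weight, and those of a rejected vertex have their weight increased to compensate. The difficulty is to show that not too much of the expected weight of a vertex comes from outcomes where that weight is very large, and hence wasted.

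To show this, Martinsson defines a modified process for each target vertex, compares the two processes trajectory by trajectory, and applies a martingale argument and Markov's inequality to the modified one. Yu and Zhang \cite{YZ} follow this route in their extension to hypergraphs. Dhawan \cite{Dhawan} found a proof without the modified process, based on Johansson's entropy method. It caps the weights, restores their expectations by equalizing coin flips, and uses an entropy estimate to bound the probability of reaching the cap.

We keep Martinsson's process, with a slightly different selection probability, and replace the analysis. Instead of following the weights through time, we write each final weight $w_v$ as a single product. The values of $\E[w_v]$, and of $\E[w_uw_v]$ for an edge $uv$, can be read off from this formula, and they are all we need. No second process, change of measure, truncation, entropy or tail bound is involved. At no extra cost, the argument allows a different target probability at each vertex.

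\begin{theorem}\label{thm:local}
Fix an ordering of the vertices of a triangle-free graph $G$, and let $p:V(G)\to[0,1]$ be such that
\begin{equation}\label{eq:hyp}
p(v)\leq\exp\Bigl(-\sum_{u\in N_L(v)}p(u)\Bigr)\qquad\text{for all }v\in V(G).
\end{equation}
Then $G$ has a random independent set $I$ with $\P(v\in I)\geq p(v)/4$ for all $v\in V(G)$.
\end{theorem}

Since $1-x\leq e^{-x}$, this contains \cite[Theorem~1.3]{Martinsson}, which assumes $p(v)\leq\prod_{u\in N_L(v)}(1-p(u))$ and has $0.196\ldots$ in place of $\frac14$. The constant $\frac14$ is not new: it is announced in the closing remark of \cite{Martinsson}.

Our contribution is the proof, and we do not improve the leading constant in Theorem~\ref{thm:main}. Kuang, Lin and Wang \cite{KLW} have recently lowered it to $2.85$ by a more involved argument, which combines a sharper entropy estimate with a stopped submartingale. Martinsson and Steiner \cite{MS} conjecture that the optimal constant is $1$, and Allen, Dhawan and Noel \cite{ADN} have shown that it cannot be smaller.

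\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}

Let $G$, its ordering and $p$ be as in Theorem~\ref{thm:local}. We construct $I$ together with nonnegative numbers $w_v$ and $Z_v$ for each vertex $v$. Start with $I=\varnothing$ and visit the vertices in order. On reaching $v$, set
$$w_v:=\frac{p(v)}{2}\prod_{u\in N_L(v)}Z_u,$$
where an empty product equals $1$, and make the following random choice.
\begin{itemize}
\item With probability $\frac{w_v}{1+w_v}$, add $v$ to $I$ and set $Z_v:=0$.
\item With probability $\frac{1}{1+w_v}$, leave $v$ out and set $Z_v:=1+w_v$.
\end{itemize}
If some $u\in N_L(v)$ belongs to $I$, then $w_v=0$ and $v$ is left out. Hence $I$ is independent. The process has finitely many outcomes, so all expectations below are finite.

\begin{claim}\label{claim:moments}
We have $\E[w_v]=p(v)/2$ for every vertex $v$, and $\E[w_uw_v]=p(u)p(v)/4$ for every edge $uv$.
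\end{claim}

\begin{proof}
Conditionally on the choices made before a vertex $x$, the variable $Z_x$ has mean $1$. Removing the last vertex from a set $S\subseteq V(G)$ therefore does not change $\E\bigl[\prod_{x\in S}Z_x\bigr]$, and so this expectation equals $1$ for every $S$. Taking $S=N_L(v)$ gives the first identity. If $uv$ is an edge, then $N_L(u)$ and $N_L(v)$ are disjoint because $G$ is triangle-free. Thus
$$w_uw_v=\frac{p(u)p(v)}{4}\prod_{x\in N_L(u)\cup N_L(v)}Z_x,$$
and taking $S=N_L(u)\cup N_L(v)$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Fix a vertex $v$, and put
$$m:=\sum_{u\in N_L(v)}p(u),\qquad X:=\sum_{u\in N_L(v)}w_u.$$
From $0\leq Z_u\leq 1+w_u\leq e^{w_u}$ and \eqref{eq:hyp} we get $w_v\leq p(v)e^{X}\leq e^{X-m}$. Since $1+m-X\leq e^{m-X}$ and $X\geq 0$, it follows that
$$(1+w_v)(1+m-X)\leq (1+m)+w_ve^{m-X}\leq 2+m.$$
Multiply by $\frac{w_v}{1+w_v}$ and take expectations. As $\P(v\in I)=\E\bigl[\frac{w_v}{1+w_v}\bigr]$, Claim~\ref{claim:moments} gives
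\begin{align*}
(2+m)\,\P(v\in I)&\geq(1+m)\,\E[w_v]-\sum_{u\in N_L(v)}\E[w_uw_v]\\
&=(1+m)\frac{p(v)}{2}-m\,\frac{p(v)}{4}=(2+m)\frac{p(v)}{4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Order the vertices so that $|N_L(v)|\leq d$ for all $v$, and let $p$ be the constant $(\ln d-\ln\ln d)/d$. For $d\geq 3$ we have $0<p\leq\frac{\ln d}{d}=e^{-dp}$, so \eqref{eq:hyp} holds. Theorem~\ref{thm:local} now yields $\chi_f(G)\leq 4/p$.
\end{proof}

\begin{remark}
Both ingredients have precedents. Reweighting each outcome by $\prod_{u\in N_L(v)}Z_u$ produces the process in which no vertex of $N_L(v)$ is ever selected. This is the analogue of Martinsson's modified process, and the edge identity in Claim~\ref{claim:moments} corresponds to \cite[Claims~2.3 and~2.4]{Martinsson}. The product formula is what lets us obtain it directly. The use of triangle-freeness to control products of weights along edges goes back to Johansson; see \cite[Chapter~13]{MR}. Finally, a lower bound that is linear in $X$ also takes the place of Markov's inequality in \cite{YZ}, where it is derived from a second-derivative computation. With the selection probability $\frac{w}{1+w}$ in place of $1-e^{-w}$, such a bound follows from $1+x\leq e^x$ alone.
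\end{remark}

\end{document}
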